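\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\dem}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill $\square$}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\aff}{{\mathfrak{aff}}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{coro}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{rema}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{examples}{Examples}[section]

\begin{document}

\title{Polynomial classification of pseudo-K\"ahler Lie algebras with abelian complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

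\begin{center}{\bf Abstract}\end{center}
{\small We classify the pseudo-K\"ahler Lie algebras with abelian complex structure in every dimension and signature. Each of them is, in a unique way, the product of the affine Lie algebra of a unital symmetric algebra and a Ricci flat factor. The Ricci flat factors are parametrized by pairs of polynomials whose coefficients satisfy no equation, and we determine exactly when two pairs give equivalent structures. We prove that in signature $(2p,2q)$, $p\ge q$, the equivalence classes depend on $pq^2+O((p+q)^2)$ real parameters. As applications, we find all the flat and all the locally symmetric structures and show that the metric is geodesically complete if and only if the Lie algebra is completely solvable.}

\section{Introduction}

A complex structure $J$ on a real Lie algebra $\fg$ is called abelian when $[Ju,Jv]=[u,v]$ for all $u,v\in\fg$. Together with a $J$-invariant symplectic form $\omega$ it defines the pseudo-K\"ahler metric $\omega(J\cdot,\cdot)$. If this metric is definite, Andrada, Barberis and Dotti \cite{ABD} proved that $\fg$ is a product of copies of $\aff(\R)$ and an abelian algebra. The indefinite case is much richer: it contains the Lie algebra $\aff(\cA)=\aff(\R)\otimes\cA$ of every commutative symmetric algebra $\cA$.

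Bajo and Sanmart\'{\i}n \cite{BS} showed that all these structures come from pairs $(U,H)$, where $U$ is a complex commutative associative algebra and $H$ is a hermitian form satisfying a compatibility condition. They also showed that every pair is reached from some $\aff(\cA)$ by successive double extensions. At each step one has to solve a system of quadratic equations, and the method does not tell when two sequences of extensions give the same result. Bachaou, Bajo and Louzari \cite{BBL} have recently given an inductive description of the same kind for nilpotent Lie algebras with a quasi-nilpotent complex structure, and Fusi and Gentili \cite{FG} have found a Levi-type semidirect decomposition for abelian complex structures. Classifications are available in dimension four \cite{Ov}, for almost abelian Lie algebras \cite{CG} and for abelian hyper-para-K\"ahler structures up to dimension eight \cite{BS2}.

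In this paper we replace the inductive description of \cite{BS} by a classification, with no restriction on the Lie algebra or on the signature. We first split off a canonical factor $\aff(\cA)$, with $\cA$ unital, and are left with a Ricci flat pair. For such pairs we solve the associativity and compatibility equations in closed form: once generators are marked, the solutions correspond bijectively to pairs of polynomials $(f,d)$ with free coefficients (Theorem \ref{solution}). Two pairs without redundant variables give equivalent Lie algebras exactly when they differ by an explicit substitution (Theorem \ref{main}). In the nilpotent case $f$ and $d$ are simply two real polynomials on $\C^k$. The model for this result is Macaulay's description of Gorenstein algebras by one polynomial (see \cite{IK}); the second polynomial $d$ records the failure of the multiplications of $U$ to commute with their adjoints.

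We then measure the size of the classification. In signature $(2p,2q)$, with $p\ge q$ and $n=p+q$, there are $pq^2+O(n^2)$ real parameters (Theorem \ref{count}), so that no finite list of normal forms can exist. Estimates of this type go back to Higman and Sims \cite{Hi,Si} for $p$-groups and were obtained by Poonen \cite{Po} for commutative algebras; sharp ones for finite commutative rings are due to Li and Qiao \cite{LQ}. We borrow from that tradition the idea of fixing the multiplication one generator at a time, but none of its results is used. In the last section we read the curvature from $(f,d)$ and characterize geodesic completeness, which Andrada and Dotti \cite{AD} had established for a family of nilpotent hypersymplectic examples.

\section{Preliminaries}

Associative algebras are commutative and need not have a unit. Apart from the auxiliary algebras built from polynomials in Section \ref{sec-sol}, all algebras are finite dimensional. Hermitian forms are linear in the first argument. Two pseudo-K\"ahler Lie algebras are {\it equivalent} if some Lie algebra isomorphism preserves both $J$ and $\omega$.

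\begin{defi}{\em Let $U$ be a complex commutative associative algebra with a non-degenerate hermitian form $H$. Write $R_u$ for the multiplication by $u$ and $S_u$ for its $H$-adjoint. Following \cite{BS}, we call $(U,H)$ an {\it APK-compatible pair}, or just a {\it pair}, if
\begin{equation}\label{compat} u\,S_wv=v\,S_wu\, ,\qquad u,v,w\in U.\end{equation}
A subspace is {\it closed} if it contains $uv$ and $S_vu$ whenever it contains $u$ and $v$.}
\end{defi}

We shall use the following results of \cite{BS} (Propositions 3.1, 3.2, 3.5, 3.9, 4.2 and Theorem 3.7 there).

\begin{theor}\label{known}
\begin{enumerate}
\item[(a)] For a pair $(U,H)$, the formulas $[u,v]=S_vu-S_uv$, $Ju=iu$, $\omega=\operatorname{Im}H$ define a pseudo-K\"ahler Lie algebra $\fg_U$ with abelian complex structure and metric $\operatorname{Re}H$. Every such Lie algebra is equivalent to some $\fg_U$.
\item[(b)] Let $(\cA,B)$ be a real symmetric algebra, that is, $B$ is a non-degenerate symmetric form with $B(ab,c)=B(a,bc)$. The standard structure on $\aff(\cA)$ is the one given by $U=\cA^\C$ and the hermitian extension of $-4B$; here $S_u=R_{\bar u}$. Every pair with $\ann(U)=0$ is of this form.
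\item[(c)] $U$ is nilpotent if and only if $\fg_U$ is nilpotent, if and only if $\fg_U$ is unimodular.
\item[(d)] The Levi-Civita connection is $\nabla_u=R_u-S_u$. The curvature is $\Theta(u,v)-\Theta(v,u)$, where $\Theta(u,v)=3R_uS_v-S_vR_u$, and $\operatorname{Ric}(u,v)=-2\operatorname{trace}_\R(R_vS_u)$.
\end{enumerate}
\end{theor}

Since $2S_vu=[u,v]-i[iu,v]$, the equivalences $\fg_U\to\fg_{U'}$ are exactly the isometric algebra isomorphisms $U\to U'$. The next lemma is essentially contained in \cite[Lemmas 3.3 and 3.4]{BS}.

\begin{lemma}\label{basic} In every pair one has
\begin{equation}\label{ids}
R_{uv}=R_uR_v\, ,\quad S_{uv}=S_uS_v\, ,\quad R_{S_vu}=R_uS_v\, ,\quad S_{S_vu}=R_vS_u\, .
\end{equation}
The subspaces $\ann(U)$ and $S_UU=\ann(U)^\bot$ are stable under all $R_u$ and $S_v$. These operators commute with each other on $S_UU$ and on $U/\ann(U)$.
\end{lemma}
\dem The first and third identities are associativity and (\ref{compat}), and the other two are their adjoints. They show that $S_UU$ is stable, and then so is its orthogonal. Moreover $R_wS_vR_u=R_{S_vw}R_u=R_wR_uS_v$. Hence $S_vR_u-R_uS_v$ takes values in $\ann(U)$ and, by taking adjoints, it vanishes on $S_UU$.\qed

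\medskip

We denote by $\fn$ the ideal of nilpotent elements of $U$, by $e_1,\dots,e_r$ the primitive idempotents and by $e$ their sum. Thus $U=\C e_1\oplus\dots\oplus\C e_r\oplus\fn$, and every element of $U$ has a power in $eU$.

\section{The Ricci flat factor}

We begin by separating the part of a pair which is of classical type.

\begin{prop}\label{split} Every pair is, in a unique way, an orthogonal sum of ideals $U^1\oplus U^0$ with $U^1$ unital (possibly zero) and $U^0$ Ricci flat. A pair is Ricci flat if and only if $R_eS_e=0$, and in that case $S_UU\subset\fn$.
\end{prop}
\dem By Lemma \ref{basic}, $(R_uS_v)^N=R_{u^N}S_{v^N}$. If $R_eS_e=0$, this vanishes for large $N$. Then $R_{S_vu}=R_uS_v$ is nilpotent, so $S_vu\in\fn$ and $\operatorname{Ric}=0$.

In general $\Pi=R_eS_e$ is a selfadjoint idempotent, and $\operatorname{Ric}(e,e)=-2\operatorname{trace}_\R\Pi$ vanishes only if $\Pi=0$. Since $\Pi=R_w$ for $w=S_ee$, it commutes with all $R_u$, hence with all $S_u$. So $U$ is the orthogonal sum of the ideals $U^1=\Pi U$ and $U^0=\ker\Pi$. The first has unit $\Pi w$, and the second is Ricci flat by the criterion just proved. In any decomposition as in the statement, $R_eS_e$ is the projection onto $U^1$, which gives uniqueness.\qed

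\begin{rema}\label{unital}{\em By Theorem \ref{known}(b), $\fg_{U^1}=\aff(\cA)$ for a unital symmetric algebra $(\cA,B)$. The conjugation of $\cA^\C$ is $u\mapsto S_u1$, so $(\cA,B)$ is determined up to isometric isomorphism. These are the commutative Frobenius algebras, whose local factors are described by Macaulay's duality \cite{IK}.}
\end{rema}

For the rest of this section $U$ is Ricci flat. Put
$$\Phi=\fn^2+S_\fn U+S_U(U^2)\subset\fn\, ,\qquad V=\fn/\Phi .$$
As $R_uS_vw=S_{S_uv}w\in S_\fn U$, the subspace $\Phi$ is stable under all $R_u$ and $S_u$. The following is a version of Nakayama's lemma.

\begin{lemma}\label{nak} If a closed subspace $U'$ contains $e_1,\dots,e_r$ and $U=U'+\Phi$, then $U'=U$.
\end{lemma}
\dem Let $\fn'=\fn\cap U'$, so that $\fn=\fn'+\Phi$. We first work modulo $\ann(U)$. Let $\cM$ be the algebra of operators generated by the $R_v,S_v$ with $v\in\fn$. It is commutative and nilpotent. Let $\cM'$ be defined in the same way from $\fn'$.

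Since $S_u(vw)\equiv vS_uw\in S_\fn U$, we have $\Phi\subset\cM\fn+\sum_iS_\fn e_i$ and $\Phi\equiv\fn^2+S_\fn U$. For $v,w\in\fn$ and $u\in U$, the elements $S_{vw}e_i=S_v(S_we_i)$ and $S_{S_vu}e_i=R_v(S_ue_i)$ lie in $\cM\fn$. Thus $S_\fn e_i\subset S_{\fn'}e_i+S_\Phi e_i\subset\fn'+\cM\fn$, and therefore $\fn=\fn'+\cM\fn$. By (\ref{ids}), $R_v,S_v\in\cM^2$ for $v\in\cM\fn$. Hence $\cM=\cM'+\cM^2$, which forces $\cM=\cM'$. Now $\fn'$ is $\cM$-stable, and $\fn=\fn'+\cM\fn$ gives $\fn=\fn'$.

We have proved that $U=U'+\ann(U)$. It follows that $U^2\subset U'$ and that $U'$ is stable under every $S_u$. So $U=U'+S_\fn U$, and iteration gives $U=U'+S_{\fn^N}U=U'$ for large $N$.\qed

\begin{defi}{\em A {\it type} is a list $\tau=(k;(m_1,n_1),\dots,(m_r,n_r))$ of non-negative integers, with $r\geq 0$ and the $(m_i,n_i)$ in lexicographic order. A {\it marking} of type $\tau$ of $U$ consists of a numbering $e_1,\dots,e_r$ of its primitive idempotents, an ordered family of $m_i$ elements of $e_i\fn$ and one of $n_i$ elements of $S_{e_i}U$ for each $i$, and an ordered family of $k$ elements of
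$$\ker R_e\cap\ker S_e=(1-S_e)(1-R_e)U.$$
The marking is {\it generating} if no proper closed subspace contains all these elements and the $e_i$. It is {\it minimal} if the chosen elements, other than the $e_i$, project onto a basis of $V$.}
\end{defi}

The operators $R_{e_i},S_{e_i}$ induce pairwise orthogonal idempotents on $V$. The subspaces in the definition project onto their images and onto their common kernel. Hence minimal markings exist, and their type is an invariant of $U$. They are generating by Lemma \ref{nak}.

\section{Solution of the compatibility equations}\label{sec-sol}

Fix a type $\tau$. Take variables $z=(z_1,\dots,z_k)$ and, for $1\le i\le r$, a family $x_i$ of $m_i$ variables and a family $y_i$ of $n_i$ variables. Conjugate variables are treated as independent. Consider
$$E=E_0\times\prod_{i=1}^r(E_i\times\bar E_i)\, ,\qquad E_0=\C[z,\bar z]\, ,\quad E_i=\C[x_i,\bar y_i]\, ,\quad\bar E_i=\C[\bar x_i,y_i]\, ,$$
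with its obvious semilinear conjugation. Here $e_i$ denotes the unit of $E_i$ and $e=\sum e_i$, and a {\it monomial} is a monomial of one of the factors. The $e_i$ and the entries of $x_i,y_i,z$ are called {\it generators}. Let $I$ be the ideal that they generate. Then $I=P\oplus K$, where
$$P=P_0\oplus P_1\oplus\dots\oplus P_r\, ,\qquad P_0=(z)\C[z]\, ,\quad P_i=\C[x_i]\subset E_i\, ,$$
$$K=I\bar I=(z)(\bar z)E_0\oplus\bigoplus_i\big((\bar y_i)E_i\oplus(y_i)\bar E_i\big).$$
The projection $\pi:I\to P$ is an algebra homomorphism. Let $\rho:I\to P^2$ be $\pi$ followed by the deletion of the terms which are linear in $z$. Note that $\rho=\pi$ on $I^2$.

Put $T=P^2\otimes_\C\bar P$, with $\bar P$ acting on the second factor. On $F=I\oplus T$ define, for $a,b\in I$ and $s,t\in T$,
$$(a+s)(b+t)=ab\, ,\qquad S_{b+t}(a+s)=a\bar b+\rho a\otimes\overline{\pi b}+s\,\overline{\pi b}\, .$$
The product is commutative and associative, and (\ref{compat}) and (\ref{ids}) hold in $F$, as one sees at once from $\pi(a\bar b)=0$. Let $F_1$ be the span of $T$ and the monomials of $I$ other than the $e_i$. Let $F_2$ be the span of $T$ and the monomials of $I$ which are not generators.

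\begin{lemma}\label{free} The only closed subspace of $F$ containing the generators is $F$. Moreover,
$$K+T=S_FF\, ,\qquad F_2=F_1^2+S_{F_1}F+S_F(F^2).$$
\end{lemma}
\dem A monomial of $K$ has one of the forms
$$z_j\bar a=S_az_j\quad(a\in(z)E_0),\qquad\bar a=S_ae_i\quad(a\in(y_i)\bar E_i),\qquad y\bar a=S_ay\quad(a\in E_i),$$
where $y$ is an entry of $y_i$. For monomials $a\in P^2$ and $b\in P$ we have $a\otimes\bar b=S_ba-a\bar b$, and $a\bar b\in K\cap E_0$. This gives $K+T=S_FF$ and shows that $F_2$ is contained in $F_1^2+S_{F_1}F+S_F(F^2)$. The reverse inclusion holds because a product $a\bar b$ of monomials $a,b\in I$ is a generator only when $a=y$ and $b=e_i$.

A closed subspace containing the generators contains $P$ and the elements $z_j\bar z_l$, $y$, $\bar y$. On $K$ the operators $R_\gamma,S_\gamma$ of a generator $\gamma$ are the multiplications by $\gamma,\bar\gamma$. So the subspace contains $K$, and then $T$.\qed

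\begin{defi}{\em A {\it datum} of type $\tau$ is a pair $(f,d)$, where $f$ is a linear form on $K$ with $f(\bar a)=\overline{f(a)}$ and $d$ is a hermitian form on $P^2$. Both are required to have {\it finite support}, that is, to vanish on all but finitely many monomials or pairs of monomials. We set
$$H_{f,d}(a+s,b+t)=f(a\bar b)+d(\rho a,\rho b)+\langle s,b\rangle+\overline{\langle t,a\rangle}\, ,$$
where $\langle a\otimes\bar c,b\rangle=d(a,c\,\pi b)$.}
\end{defi}

Thus $f$ and $d$ are the lists of coefficients of two arbitrary real polynomials with prescribed monomials, and the data form a real vector space. Call a hermitian form $H'$ on $F$ {\it invariant} if $H'(S_\eta\xi,\zeta)=H'(\xi,\eta\zeta)$ for all $\xi,\eta,\zeta\in F$.

\begin{prop}\label{forms} If the finiteness of the supports is dropped, $(f,d)\mapsto H_{f,d}$ is a bijection onto the set of invariant hermitian forms on $F$.
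\end{prop}
\dem For $\xi=a+s$, $\eta=b+t$ and $\zeta=c+t'$, both $H_{f,d}(S_\eta\xi,\zeta)$ and $H_{f,d}(\xi,\eta\zeta)$ are equal to $f(a\bar b\bar c)+d(\rho a,\pi(bc))+\langle s,bc\rangle$. So $H_{f,d}$ is invariant. Its values on $T\times P$ determine $d$, and then its values on $I\times I$ determine $f$.

Conversely, let $H'$ be invariant. For $a,a',b,c\in P$ we have $aa'\otimes\bar b=S_b(aa')-aS_ba'$, whence
$$H'(aa'\otimes\bar b,c)=H'(aa',bc)-H'(S_ba',S_ac).$$
Exchanging $(a,a')$ and $(b,c)$ conjugates the right-hand side. Therefore
$$H'(aa'\otimes\bar b,c)=\overline{H'(bc\otimes\bar a,a')}.$$
This shows that the rule $d(aa',bc)=H'(aa'\otimes\bar b,c)$ gives a well defined hermitian form on $P^2$.

The form $H''=H'-H_{0,d}$ is invariant and vanishes on $T\times P$. Since $FT=0$, invariance makes $T$ orthogonal to $S_FF=K+T$. So $T$ lies in the radical of $H''$. On $I$, invariance now reads $H''(ha,b)=H''(a,\bar hb)$ for $h\in I+\bar I$, and hence for all $h\in E=\C1+I+\bar I$. Thus $H''$ is given by a linear form on $I\otimes_E\bar I$. The multiplication $I\otimes_E\bar I\to K$ is bijective: on $E_i$ and on $\bar E_i$ one of the two ideals is the whole ring, and on $E_0$ both sides are $P_0\otimes_\C\bar P_0$. Hence $H''(a,b)=f(a\bar b)$ for a linear form $f$ on $K$, which is real because $H''$ is hermitian.\qed

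\begin{prop}\label{construct} Let $(f,d)$ be a datum and let $\fr$ be the radical of $H_{f,d}$. Then $U(f,d)=F/\fr$ is a Ricci flat pair. If no $e_i$ lies in $\fr$, the classes of the generators form a generating marking of type $\tau$.
\end{prop}
\dem By invariance $\fr$ is an ideal, and the adjoints of the multiplications of $F/\fr$ are induced by the $S_\eta$. So (\ref{compat}) holds. The finiteness of the supports implies that $\fr$ contains all monomials of large degree, and all tensors of monomials $a\otimes\bar b$ with $a$ or $b$ of large degree. Hence $F/\fr$ is finite dimensional and the image of $F_1$ is a nilpotent ideal. The primitive idempotents are therefore the non-zero classes of the $e_i$. As $R_eS_e=0$ on $F$, the pair is Ricci flat. Finally, the entries of $x_i$ lie in $e_iF_1$, those of $y_i$ are fixed by $S_{e_i}$, and $R_ez_j=S_ez_j=0$. The marking is generating by Lemma \ref{free}.\qed

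\medskip

To prove the converse we regard a marking of $U$ as an assignment $\gamma\mapsto\hat\gamma$ of an element of $U$ to each generator.

\begin{lemma}\label{phi} For every marking of type $\tau$ of a Ricci flat pair $U$ there is a unique linear map $\varphi:F\to U$ such that $\varphi\gamma=\hat\gamma$ for all generators and
$$\varphi(\xi\eta)=\varphi\xi\,\varphi\eta\, ,\qquad\varphi(S_\eta\xi)=S_{\varphi\eta}\varphi\xi\, .$$
It satisfies $\varphi(T)\subset\ann(U)$.
\end{lemma}
\dem Uniqueness follows from Lemma \ref{free}. Below, $x,y,z$ stand for entries of $x_i,y_i,z$. The definition of a marking and (\ref{ids}) give
\begin{equation}\label{peirce}
R_{\hat x}=R_{\hat x}R_{\hat e_i}\, ,\qquad R_{\hat y}=R_{\hat y}S_{\hat e_i}\, ,\qquad R_{\hat z}R_{\hat e}=R_{\hat z}S_{\hat e}=0\, ,
\end{equation}
and the adjoint relations, among them $S_{\hat y}=R_{\hat e_i}S_{\hat y}$. On $W=S_UU$ all the operators commute, and the $R_{\hat e_i},S_{\hat e_i}$ are pairwise orthogonal idempotents. So $W$ is an $E$-module in which each generator $\gamma$ acts as $R_{\hat\gamma}$ and $\bar\gamma$ acts as $S_{\hat\gamma}$.

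On $P$, let $\varphi$ be the algebra homomorphism given by the marking. On $K$, let it be the $E$-linear map $K\to W$ with
$$\varphi(z_j\bar z_l)=S_{\hat z_l}\hat z_j\, ,\qquad\varphi(y)=\hat y\, ,\qquad\varphi(\bar y)=S_{\hat y}\hat e_i\, .$$
These elements lie in the correct components of $W$, by (\ref{peirce}). The relations among these generators of the monomial ideal $K$ follow from $z_h\cdot z_j\bar z_l=z_j\cdot z_h\bar z_l$, $y'\cdot y=y\cdot y'$ and their conjugates. They are respected, by (\ref{compat}) and commutativity. On $T$, put
$$\varphi(a\otimes\bar b)=S_{\varphi b}\varphi a-\varphi(a\bar b).$$

Let $a\in P^2$ and $b\in P$ be monomials. Write $a=a'\gamma$, where $a'\in P$ is a monomial and $\gamma$ is a generator. Then $\varphi(a\bar b)=R_{\varphi a'}S_{\varphi b}\hat\gamma$. This is the definition if $a,b\in P_0$, and otherwise both sides vanish by (\ref{peirce}) and $R_{\hat e}S_{\hat e}=0$. Hence $\varphi(a\otimes\bar b)=(S_{\varphi b}R_{\varphi a'}-R_{\varphi a'}S_{\varphi b})\hat\gamma$ lies in $\ann(U)$.

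Consider the set of $\eta\in F$ such that $\varphi R_\eta=R_{\varphi\eta}\varphi$ and $\varphi S_\eta=S_{\varphi\eta}\varphi$. It is a closed subspace, because (\ref{ids}) holds both in $F$ and in $U$. So it suffices to check the two identities when $\eta=\gamma$ is a generator. On $K$ they express $E$-linearity.

Suppose that $\gamma\in P$. The identity for $R_\gamma$ is clear on $P$, and on $T$ both sides vanish. The identity for $S_\gamma$ holds on $P^2$ by the definition of $\varphi$ on $T$. On $z_j$ it holds by definition if $\gamma=z_l$, and otherwise both sides vanish, since $S_{\hat e}\hat z_j=0$. On $T$ it is the equality
$$S_{\hat\gamma}\varphi(a\otimes\bar b)=S_{\varphi(b\gamma)}\varphi a-\varphi(a\bar b\bar\gamma)=\varphi(a\otimes\overline{b\gamma}).$$

Suppose that $\gamma=y$. For every $u\in U$ we have $R_{\hat y}u=u\,\varphi(y)$ and $S_{\hat y}u=\hat e_iS_{\hat y}u=u\,\varphi(\bar y)$. For $u=\varphi a$ with $a\in P$ these are $\varphi(ay)$ and $\varphi(a\bar y)$, and for $u\in\varphi(T)$ they vanish. This is what was required.\qed

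\medskip

We can now describe all the solutions of the compatibility equations.

\begin{theor}\label{solution} For every type $\tau$, the map $(f,d)\mapsto U(f,d)$ is a bijection between the data of type $\tau$ for which no $e_i$ lies in $\fr$ and the isomorphism classes of Ricci flat pairs with a generating marking of type $\tau$.
\end{theor}
\dem Given a generating marking of $U$, the map $\varphi$ is onto and $\varphi^*H$ is invariant. By Proposition \ref{forms}, $\varphi^*H=H_{f,d}$ for a unique $(f,d)$.

The marked elements other than the $\hat e_i$ are nilpotent, so $\varphi$ kills all monomials of large degree. It then kills $a\otimes\bar b$ when $a$ has large degree. Hence $d(a,\cdot)=0$ for such $a$, and $d$ has finite support. So has $f$, because $f(a\bar b)=H(\varphi a,\varphi b)-d(\rho a,\rho b)$.

As $H$ is non-degenerate, $\ker\varphi=\fr$, and $\varphi$ induces an isomorphism of marked pairs $U(f,d)\to U$. Conversely, for the marking of Proposition \ref{construct} the map $\varphi$ is the quotient map, so we recover the datum that we started from.\qed

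\section{Classification up to equivalence}

It remains to remove the dependence on the marking. We say that a datum is {\it reduced} if $\fr\subset F_2$. For a generating marking we have $\varphi(F_1)=\fn$, and so $\varphi(F_2)=\Phi$ by Lemma \ref{free}. Therefore the reduced data are precisely those which correspond to minimal markings. The condition only excludes redundant generators.

\begin{defi}{\em A {\it substitution} of type $\tau$ consists of:
\begin{enumerate}
\item[(i)] a permutation $\kappa$ of $\{1,\dots,r\}$ which preserves the pairs $(m_i,n_i)$;
\item[(ii)] a unital endomorphism $g$ of $E$ commuting with conjugation, such that $ge_i=e_{\kappa i}$, the entries of $gx_i$ lie in $E_{\kappa i}$ and have no constant term, those of $gy_i$ lie in $(y_{\kappa i})\bar E_{\kappa i}$, those of $gz$ lie in $(z)E_0$, and the matrices $\partial gx_i/\partial x_{\kappa i}$, $\partial gy_i/\partial y_{\kappa i}$, $\partial gz/\partial z$ are invertible at the origin;
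\item[(iii)] an element $c_\gamma\in P^2\otimes\bar P_0$ for each entry $\gamma$ of $z$, and an element $c_\gamma\in P^2\otimes\bar P_{\kappa i}$ for each entry $\gamma$ of $y_i$.
\end{enumerate}
The {\it transform} $(f',d')$ of a reduced datum $(f,d)$ is given by
\begin{align}
d'(a,b)&=d(\pi ga,\pi gb)\, ,\qquad a,b\in P^2,\label{t1}\\
f'(a\bar b)&=f(g(a\bar b))\, ,\qquad a,b\in I^2,\label{t2}\\
f'(\gamma\bar b)&=f(g(\gamma\bar b))+d(\rho g\gamma,\rho gb)+\langle c_\gamma,gb\rangle+\overline{\langle c_b,g\gamma\rangle}\, .\label{t3}
\end{align}
In (\ref{t3}), either $\gamma$ is an entry of $z$ and $b$ is a monomial of $P_0$, or $\gamma$ is an entry of $y_i$ and $b$ is a monomial of $P_i$. We put $c_b=0$ for $b\in P^2$.}
\end{defi}

Up to conjugation, every monomial of $K$ occurs in (\ref{t2}) or (\ref{t3}). That the formulas do define a reduced datum is part of the next statement.

\begin{prop}\label{change} If $(f,d)$ is reduced, the data of the minimal markings of $U(f,d)$ are exactly the transforms of $(f,d)$.
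\end{prop}
\dem Let $\varphi:F\to U=U(f,d)$ be the quotient map. A marking of type $\tau$ renumbers the idempotents by a permutation $\kappa$. Its other elements are images under $\varphi$ of elements of $e_{\kappa i}F_1$, $S_{e_{\kappa i}}F$ and $(1-S_e)(1-R_e)F$. From the definition of $F$,
$$e_jF_1=E_j\cap F_1\, ,\qquad S_{e_j}F=(y_j)\bar E_j\oplus(P^2\otimes\bar P_j),$$
while $(1-S_e)(1-R_e)F$ consists of the elements $a+c-\rho a\otimes\bar e$ with $a\in(z)E_0$ and $c\in P^2\otimes\bar P_0$. So the markings of type $\tau$ are the assignments $\gamma\mapsto\varphi\tilde\gamma$, where
$$\tilde e_i=ge_i\, ,\qquad\tilde x=gx\, ,\qquad\tilde y=gy+c_y\, ,\qquad\tilde z=gz+c_z-\rho gz\otimes\bar e$$
and $\kappa,g,c$ are as in the definition, except possibly for the conditions that $\kappa$ preserve the $(m_i,n_i)$ and that the matrices be invertible. Since $V=F_1/F_2$, these conditions hold if and only if the marking is minimal.

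Let $\varphi'$ and $(f',d')$ be the map and the datum of such a minimal marking. The maps $\varphi'$ and $\varphi g$ from $I$ to $U/\ann(U)$ agree on the generators, and both carry the operations $ab$ and $a\bar b$ to those of $U/\ann(U)$. By Lemma \ref{free} they coincide. It follows that $\varphi'=\varphi g$ on $I^2$, as maps into $U$.

For $a_1,a_2,b_1,b_2\in I$ we have
$$f(a_1a_2\bar b_1\bar b_2)=H(\varphi a_1\,S_{\varphi b_1}\varphi a_2,\varphi b_2),$$
and similarly for $f'$ and $\varphi'$. By (\ref{compat}) and $S_UU=\ann(U)^\bot$, the right-hand side depends only on the classes of the four vectors modulo $\ann(U)$. This proves (\ref{t2}). Then (\ref{t1}) follows from $H(\varphi'a,\varphi'b)=H(\varphi ga,\varphi gb)$ for $a,b\in P^2$.

Finally, let $\gamma$ and $b$ be as in (\ref{t3}), and put $\tilde b=gb$ if $b\in P^2$. As $\rho\gamma=0$, we get $f'(\gamma\bar b)=H(\varphi'\gamma,\varphi'b)=H_{f,d}(\tilde\gamma,\tilde b)$. Expanding this gives (\ref{t3}), because the terms $\rho gz\otimes\bar e$ pair to zero with $(z)E_0$.\qed

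\medskip

The main result of the paper now follows. We write $\fg(f,d)$ for the Lie algebra of $U(f,d)$.

\begin{theor}\label{main} Every pseudo-K\"ahler Lie algebra with abelian complex structure is equivalent to an orthogonal product
$$\aff(\cA)\times\fg(f,d),$$
where $(\cA,B)$ is a real unital symmetric algebra, possibly zero, and $(f,d)$ is a reduced datum. Every such product is pseudo-K\"ahler with abelian complex structure.

Two products are equivalent if and only if the algebras $(\cA,B)$ are isometrically isomorphic, the data have the same type, and one datum is the transform of the other by a substitution.
\end{theor}
\dem By Theorem \ref{known}, Proposition \ref{split} and Remark \ref{unital}, we only have to classify the Ricci flat pairs. Each of them has a minimal marking, whose type is an invariant. By Theorem \ref{solution} it is therefore of the form $U(f,d)$ with $(f,d)$ reduced. By the same theorem, $U(f',d')\cong U(f,d)$ for a reduced $(f',d')$ if and only if $(f',d')$ is the datum of a minimal marking of $U(f,d)$. Proposition \ref{change} completes the proof.\qed

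\medskip

The nilpotent case is $\cA=0$ and $r=0$. Reading $f(z^\alpha\bar z^\beta)$ and $d(z^\alpha,z^\beta)$ as coefficients of $z^\alpha\bar z^\beta$, we obtain:

\begin{coro} The equivalence classes of unimodular pseudo-K\"ahler Lie algebras with abelian complex structure correspond bijectively to the classes, under substitutions, of reduced pairs $(f,d)$ of real polynomials on $\C^k$, $k\ge0$, where the terms of $f$ have bidegree at least $(1,1)$ and those of $d$ have bidegree at least $(2,2)$.
\end{coro}

\begin{examples}{\em $\,$
\begin{enumerate}
\item Take $k=1$, $r=0$, $d=0$, and let $f(z^2\bar z)=f(z\bar z^2)=1$ be the only non-zero values of $f$. Then $U(f,d)$ has basis $z,z^2$ and $[z,iz]=-2iz^2$. This is the Lie algebra of the Kodaira--Thurston manifold.
\item For $\tau=(0;(0,0),\dots,(0,0))$ we have $K=0$, and a datum is just a hermitian matrix $(d(e_i,e_j))$ of order $r$. It is reduced if and only if no row vanishes, and then $\fg(f,d)$ has real dimension $4r$. The only substitutions are permutations. So the matrix, up to a simultaneous permutation of rows and columns, is a complete invariant.
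\end{enumerate}}
\end{examples}

\section{The number of parameters}

The dimension of $U(f,d)$ is the rank of $H_{f,d}$, and it is natural to ask how many structures there are in a given dimension. Fix a hermitian space $(U,H)$ of signature $(p,q)$, with $p\ge q$ and $n=p+q$; changing the sign of $\omega$ covers the other signatures. Let ${\mathcal V}_{p,q}$ be the real algebraic set of products which make $(U,H)$ a pair. The equivalence classes of pseudo-K\"ahler Lie algebras with abelian complex structure and signature $(2p,2q)$ are the orbits of $\mathrm U(p,q)$ on ${\mathcal V}_{p,q}$, and each orbit has dimension at most $n^2$. The constants implied by $O(n^2)$ below are absolute.

\begin{prop}\label{countflat} The Ricci flat products form a subset of ${\mathcal V}_{p,q}$ of real dimension at most $pq^2+O(n^2)$.
\end{prop}
\dem Take a Ricci flat product and put
$$M=S_\fn U\, ,\qquad Z=M^\bot=\{u:\fn u=0\}\, ,\qquad m=\dim(M\cap Z).$$
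Both $M$ and $Z$ are stable under all $R_u$ and $S_u$, and $\ann(U)\subset Z$. As $M\cap Z$ is isotropic, $m\le q$. Also $M+Z$ has codimension $m$, and $\dim M\le n-m$.

\smallskip

{\it Frames.} Start from $X_0=\sum\C e_i$, $M_0=0$ and $Z_0=U$. As long as $M+Z+X_{j-1}\ne U$, choose $v_j\in\fn$ outside this subspace. If the larger subspace $M+Z_{j-1}+X_{j-1}$ is still proper, choose $v_j$ outside it too. This is possible because $U=X_0+\fn$. Put
$$X_j=X_{j-1}+\C v_j\, ,\qquad M_j=M_{j-1}+S_{v_j}U+v_jM\subset M,$$
$$Z_j=M_j^\bot=\{u\in Z_{j-1}:v_ju=0,\ S_{v_j}u\in Z\}\supset Z.$$
The process stops after $l\le m$ steps. By (\ref{ids}) there is a well defined semilinear map $\sigma:S_UU\to U/\ann(U)$ with $\sigma(S_vu)=S_uv+\ann(U)$; indeed, $\sigma w$ is the class whose multiplication operator is $S_w$.

We call a {\it frame} of the product the following collection:
\begin{itemize}
\item the element $\varepsilon=\sum_jj\,e_j$ and the operator $R_\varepsilon$, which determine all $e_i$ and $R_{e_i}$;
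\item the subspaces $\fn$, $M$, $\ann(U)$ and the map $\sigma$;
\item the vectors $v_j$ and the flag $(Z_j)$;
\item the maps $Z_{j-1}/Z_j\to U\oplus U/Z$ given by $u\mapsto(v_ju,S_{v_j}u+Z)$.
\end{itemize}
Since $\sum\dim Z_{j-1}/Z_j\le n$, frames depend on $O(n^2)$ parameters.

A product is determined by a frame and $R_{v_1},\dots,R_{v_l}$. Indeed, if two products share these data, the set of $u$ for which their operators $R_u$ agree is a closed subspace, by (\ref{ids}). It contains $X_l$. It also contains $Z$, because an element of $Z$ kills $\fn$ and its products with the $e_i$ are known. Since $U=X_l+Z+M$ and $M\subset\Phi$, Lemma \ref{nak} shows that it is all of $U$.

\smallskip

{\it One generator.} Fix a frame and the operators $R_{v_i}$ for $i<j$. Let ${\mathcal D}_j$ be the complex span of the differences of two possible values of $R_{v_j}$. Every $\Delta\in{\mathcal D}_j$ has the following properties:
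\begin{enumerate}
\item[(i)] $\Delta(Z_{j-1}+X_{j-1})=0$;
\item[(ii)] $\Delta^*U\subset M_j$ and $\Delta^*(Z_{j-1}+X_{j-1})\subset Z$;
\item[(iii)] for $i<j$, $\Delta$ commutes with $R_{v_i}$, and $\Delta,\Delta^*$ commute with $R_{v_i},S_{v_i}$ modulo $Z$.
\end{enumerate}
On $Z_{j-1}$, (i) and (ii) hold by the definition of a frame. For $u\in X_{j-1}$ the operator $R_u$ is known, hence so are $v_ju=R_uv_j$ and $S_{v_j}u\equiv\sigma(S_uv_j)$. Property (iii) comes from Lemma \ref{basic}. Put
$$\alpha_j=\dim(M_j+Z)/Z\, ,\qquad\beta_j=\dim(M_j\cap Z)\, ,\qquad t_j=\operatorname{codim}(M+Z_{j-1}+X_{j-1}).$$
Then $\alpha_j\le n-2m$, $\beta_j\le m$ and $\dim Z_j=n-\alpha_j-\beta_j$.

By (ii) and (iii), $\Delta^*$ induces a map $U/Z\to(M_j+Z)/Z$ which commutes with the commuting nilpotent operators $R_{v_i},S_{v_i}$, $i<j$. The subspace $M_{j-1}$ lies in the sum of their images. So, by Nakayama's lemma, this map is determined by its values on a complement of $M_{j-1}+Z_{j-1}+X_{j-1}$. Such a complement has the dimension of $M_{j-1}\cap Z_{j-1}\cap X_{j-1}^\bot$, which is at most $q-j+1$. Indeed, $(M_{j-1}\cap Z_{j-1})+(M\cap Z)$ is isotropic, and $v_1,\dots,v_{j-1}$ define independent linear forms on it because they are independent modulo $M+Z$. Hence the condition $\Delta^*U\subset Z$, which means $\Delta M=0$, has codimension at most $(q-j+1)\alpha_j$ in ${\mathcal D}_j$.

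Suppose now that $\Delta M=0$. By (iii), $\Delta$ takes values in
$$Y=\{u:S_{v_i}u\in Z\mbox{ for all }i<j\}.$$
This is a module for the nilpotent operators $R_{v_i}$, $i<j$, and its socle, that is, their common kernel, is $Z_{j-1}$. By (i), $\Delta$ is a module homomorphism to $Y$ from a quotient of $U$ of dimension at most $t_j$. Induction along a composition series shows that these homomorphisms form a space of dimension at most $t_j\dim Z_{j-1}$.

Since $t_j\le m-j+1\le q-j+1$, we obtain
\begin{align*}
\dim_\C{\mathcal D}_j&\le(q-j+1)\alpha_j+t_j(n-\alpha_{j-1}-\beta_{j-1})\\
&\le q(\alpha_j-\alpha_{j-1})+(q-j+1)(n-2m)+t_j(2m-\beta_{j-1}).
\end{align*}

\smallskip

{\it Summation.} Suppose that $t_j>0$ and that exactly $h$ indices $i<j$ have $t_i>0$. By our choice, the corresponding $h$ vectors $v_i$ are independent modulo $M+Z_{j-1}$, a subspace of codimension $\beta_{j-1}$. So $t_j\le\beta_{j-1}-h$ and, as $\beta_{j-1}\le m$,
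$$t_j(2m-\beta_{j-1})\le(\beta_{j-1}-h)(2m-\beta_{j-1})\le(m-h)m.$$
Each value $h=0,\dots,m-1$ occurs at most once. Consequently
$$\sum_{j=1}^l\dim_\R{\mathcal D}_j\le(2qm-m^2)(n-2m)+m^3+O(n^2).$$
The cubic term is at most $pq^2$, because
$$pq^2-(2qm-m^2)(n-2m)-m^3=(p-q)(q-m)^2+(q-m)(q^2-3qm+3m^2)\ge0.$$
The Ricci flat products with a frame form a semialgebraic set. The result follows by adding the dimension of the set of frames and those of the fibres of the maps which successively forget $R_{v_l},\dots,R_{v_1}$.\qed

\begin{theor}\label{count} For all $p\ge q\ge0$ and $n=p+q$,
$$pq(q+1)\le\dim_\R{\mathcal V}_{p,q}\le pq^2+O(n^2).$$
Thus the equivalence classes of signature $(2p,2q)$ depend on $pq^2+O(n^2)$ real parameters, and those of real dimension $2n$ depend on $n^3/8+O(n^2)$.
\end{theor}
\dem Let $N$ be an isotropic subspace of dimension $q$, so that $\dim N^\bot=p$. Any symmetric bilinear map $U/N^\bot\times U/N^\bot\to N^\bot$ is an associative product. It satisfies (\ref{compat}), because $S_UU\subset N\subset\ann(U)$. These maps form a space of real dimension $pq(q+1)$.

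For the upper bound, write $U=U^1\oplus U^0$ as in Proposition \ref{split}, with $U^1=\cA^\C$. Record the subspace $U^1$, its conjugation, its nilradical $\fn^1$, and an element $\varepsilon$ with its operator $R_\varepsilon$ which determine the primitive idempotents of $U^1$ as above. This takes $O(n^2)$ parameters. On $U^1$, the value $H(uv,w)=H(u,\bar vw)$ is then known whenever one of $u,v,w$ is a combination of idempotents.

As $\fn^1$ is closed, its quotient by the radical of $H|_{\fn^1}$ is a nilpotent pair, whose product gives the remaining values. The orthogonal sum of this pair and $U^0$ is Ricci flat, of some signature $(p',q')$ with $p'\le p$ and $q'\le q$. By Proposition \ref{countflat} it depends on at most $p'q'\min(p',q')+O(n^2)\le pq^2+O(n^2)$ parameters. Finally, $(n-q)q^2$ increases with $q$ for $q\le n/2$.\qed

\begin{rema}{\em The Lie algebras used for the lower bound are at most 2-step nilpotent, so these already account for the leading term. The error has the order of $\dim\mathrm U(p,q)$. We have not determined the term of order $n^2$, which matters when $q$ is at most of order $\sqrt n$.}
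\end{rema}

\section{Curvature and completeness of the metric}

We finish with two geometric applications. The first shows that the usual curvature conditions are linear in the datum. Recall that $\omega$ defines a left-symmetric product on $\fg_U$, which is associative if and only if $S_vR_u=R_uS_v$ for all $u,v$ \cite[proof of Proposition 4.4]{BS}.

\begin{prop} For every datum $(f,d)$ the following hold.
\begin{enumerate}
\item[(a)] The left-symmetric product of $\fg(f,d)$ is associative if and only if $d=0$.
\item[(b)] The metric is locally symmetric if and only if $d(P^3,P^2)=0$, that is, $d$ is supported on pairs of quadratic monomials in $z$.
\item[(c)] The metric is flat if and only if $d(\pi a,\pi b)=2f(a\bar b)$ for all $a,b\in I^2$.
\end{enumerate}
A non-zero unital factor $\aff(\cA)$ is locally symmetric and not flat. In particular, the Ricci tensor of every pseudo-K\"ahler Lie algebra with abelian complex structure is parallel.
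\end{prop}
\dem Let $a_1,a_2,b_1,b_2\in I$ and put $a=a_1a_2$, $b=b_1b_2$. In $U(f,d)$ we have
$$H(R_{a_1}S_{b_1}a_2,b_2)=f(a\bar b)\, ,\qquad H(S_{b_1}R_{a_1}a_2,b_2)=f(a\bar b)+d(\pi a,\pi b).$$
Both expressions vanish if one of the four arguments is taken in $T$ instead. This proves (a).

The tensor $\Theta$ of Theorem \ref{known}(d) is the part of the curvature which is complex linear in the first argument. So the curvature vanishes, or is parallel, if and only if the same is true of
$$\Omega(a_1,a_2,b_1,b_2)=H(\Theta(a_1,b_1)a_2,b_2)=2f(a\bar b)-d(\pi a,\pi b).$$
This proves (c). Modulo $T$, the operator $\nabla_c$ is the multiplication by $c-\bar c$. Hence the terms in $f$ cancel in $\nabla_c\Omega$, and
$$(\nabla_c\Omega)(a_1,a_2,b_1,b_2)=2d(\pi(ca),\pi b)+2d(\pi a,\pi(cb)).$$
Separating the linear and the semilinear part in $c$ gives (b).

On $\cA^\C$ we have $\Omega=2H(a_1a_2,b_1b_2)$, which is non-zero and, by the same cancellation, parallel. The last assertion follows from Proposition \ref{split}.\qed

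\begin{theor} Let $\fg=\aff(\cA)\times\fg(f,d)$ be as in Theorem \ref{main}. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] the left-invariant metric on a connected Lie group with Lie algebra $\fg$ is geodesically complete;
\item[(ii)] $\fg$ is completely solvable;
\item[(iii)] $r=0$ and all the residue fields of $\cA$ are $\R$.
\end{enumerate}
In particular, the metric is complete whenever $\fg$ is unimodular.
\end{theor}
\dem Let $U$ be the pair of $\fg$. Geodesics are the curves whose left logarithmic derivative solves
\begin{equation}\label{geo}\dot v=-\nabla_vv=S_vv-v^2 .\end{equation}
So (i) means that all solutions of (\ref{geo}) are defined on $\R$.

If (iii) fails, there is an idempotent $\varepsilon\ne0$ with $R_\varepsilon S_\varepsilon=0$: either the class of $e_1$, or a non-real primitive idempotent of $\cA^\C$. Then $S_\varepsilon\varepsilon\in\ann(U)$ and $\varepsilon\notin\ann(U)$. Equation (\ref{geo}) descends to $U/\ann(U)$, where it has the solution $\varepsilon/(1+t)$. So (i) fails. Moreover, (\ref{ids}) gives $S_w=-R_w$ for $w\in[\fg,\fg]$, so that $\ad(u)=-(R_u+S_u)$ on $[\fg,\fg]$. The complex span of $[\fg,\fg]$ is $S_UU$. If $\ad(u)$ has real spectrum, the same is therefore true of $R_u+S_u$ on $S_UU$. But for $u=i\varepsilon$ this operator equals $-i$ on $S_\varepsilon U\ne0$. So (ii) fails too.

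Assume (iii). Then $\fg(f,d)$ is nilpotent. The non-zero eigenvalues of the adjoint operators of $\aff(\cA)$ are eigenvalues of multiplications of $\cA$, and these are real. So (ii) holds. We check (i) on each factor.

Since $r=0$, the space $F$ is graded by positive degrees, both operations are homogeneous, and $\fr$ contains all large degrees. After truncation, (\ref{geo}) expresses the derivative of each homogeneous component in terms of components of lower degree. Its solutions are thus polynomial in $t$.

On $\cA^\C$ the equation is $\dot v=v\bar v-v^2$. Given $v_0$, put $c=v_0\bar v_0$ and let $u$ be the solution of the linear equation $\ddot u=cu$ with $u(0)=1$ and $\dot u(0)=v_0$. Every character $\chi$ of $\cA^\C$ commutes with conjugation. Writing $\lambda=\chi(v_0)$, we get $\chi(u)=1$ if $\lambda=0$, and otherwise
$$\chi(u(t))=\cosh(|\lambda|t)+\frac{\lambda}{|\lambda|}\sinh(|\lambda|t)\ne0 .$$
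So $u(t)$ is invertible for all $t\in\R$. The function $\dot u\dot{\bar u}-cu\bar u$ has zero derivative and vanishes at $t=0$. Hence $v=\dot uu^{-1}$ satisfies $v\bar v=c$ and $\dot v=c-v^2$, and it is a global solution with $v(0)=v_0$.\qed

\end{document}
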